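# One supermartingale for the Liu–Watbled inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Watbled proved that a martingale with $\mathbb E[e^{\delta|X_k|^Q}\mid\mathcal F_{k-1}]\le K$, $Q\ge1$, satisfies $\mathbb P(S_n>nx)\le e^{-cnx^2}$ for $x\le1$ and $\mathbb P(S_n>nx)\le e^{-cnx^Q}$ for $x>1$. We obtain both regimes, for all $Q\ge1$ at once, from a single application of Markov's inequality. The idea is to add a positive multiple of $t^2\sum_k|X_k|^Q$ to the usual Chernoff exponent $tS_n$.

## 1. Introduction

Let $X_1,\dots,X_n$ be real random variables adapted to a filtration $(\mathcal F_k)_{0\le k\le n}$. Write $S_k=X_1+\dots+X_k$ and $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$. For $Q\ge1$ put

$$
\varphi_Q(x)=\begin{cases}x^2,&0<x\le1,\\ x^Q,&x>1.\end{cases}
$$

The following is the main theorem of Liu and Watbled [7, Theorem 1.1], here with explicit constants.

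**Theorem 1.** *Let $Q\ge1$.*

**(i)** *Suppose that $\mathbb E_{k-1}X_k=0$ and that, for some constants $\delta,K>0$,*

$$
\mathbb E_{k-1}e^{\delta|X_k|^Q}\le K\quad\text{a.s.},\qquad 1\le k\le n. \tag{1}
$$

*Then for each choice of sign and all $x>0$,*

$$
\mathbb P(\pm S_n\ge nx)\le e^{-nc\,\varphi_Q(x)},\qquad c=\frac{\delta^3e^{-\delta}}{32K^2}.
$$

**(ii)** *Conversely, let the $X_k$ be i.i.d. Suppose that for some $n\ge1$ and $c,x_1>0$ we have $\mathbb P(\pm S_n>nx)\le e^{-ncx^Q}$ for both signs and all $x\ge x_1$. Then for every $\delta\in(0,c)$,*

$$
\mathbb Ee^{\delta|X_1|^Q}\le e^{\delta x_1^Q}+\frac{2\delta}{c-\delta}.
$$

### Earlier proofs

The substance of the theorem is (i). The original proof passes through six lemmas and three intermediate theorems [7, Theorems 2.1, 3.1, 3.2].

For $Q=1$, Watbled [11, Section 2] later gave a very short proof. It rests on the bound $\mathbb Ee^{tX}\le1+t^2\mathbb Ee^{|X|}$ for centred $X$ and $0\le t\le1$. That argument gives only a linear exponent for large $x$. Dedecker and Fan [3] improve a constant of [7] for $Q=1$, and quote [7] for $Q>1$.

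For general $Q$, the shortest route I know in the literature is the standard one for exponential Orlicz spaces:

1. Bound $\ln\mathbb Ee^{\lambda X}$ by $C\lambda^2$ for small $\lambda$, using the exponential series.
2. Bound it by $C\lambda^{Q/(Q-1)}$ for large $\lambda$, using Young's inequality.
3. Adjust the constants to cover intermediate $\lambda$.
4. Apply Chernoff's bound and compute the Legendre transform of the resulting piecewise function.

The case $Q=1$ is treated apart, since the conjugate exponent is then infinite. See Buldygin and Kozachenko [2] for the framework, Vershynin [9, Propositions 2.5.2 and 2.7.1] for $Q=2$ and $Q=1$, and Zajkowski [12] for all $Q$. These one-variable estimates pass to martingales by conditioning. The recent work of Shen and Lv [8] also starts from a two-regime bound on the Laplace transform. It obtains constants independent of $Q$, as well as weighted and variance-sensitive inequalities that are not considered here.

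### What is new

The contribution is the proof of (i). It keeps the series estimate of step 1 and removes steps 2 and 3 and the Legendre transform. It uses no conjugate exponent, and one computation covers every $x>0$ and every $Q\ge1$. The general theorem thus takes essentially the same work as Watbled's proof for $Q=1$.

A Chernoff argument already pays $O(t^2)$ per increment. Adding a multiple of $t^2|X_k|^Q$ to the exponent therefore changes only a constant, and the added term needs no centring. On the event $\{S_n\ge nx\}$, convexity makes the added terms contribute at least a multiple of $nt^2x^Q$. For $t$ of order $\min(x,1)$, the total gain is of order

$$
n\min(x,1)^2(1+x^Q),
$$

which contains both regimes. The parameter $t$ never has to be large.

Several ingredients are known. Inequality (2) below with $z=0$ is the estimate used in [11]. Combining convexity with Markov's inequality is a familiar device in large deviations. By itself it gives the bound $(Ke^{-\delta x^Q})^n$, which says nothing when $\delta x^Q\le\ln K$. Supermartingales containing $\sum X_k^2$ with a *negative* coefficient are standard for self-normalized inequalities [1, 5, 6]. To my knowledge, the use of a positive term of order $t^2$ to obtain both regimes at once is new. The proof of (ii) is that of [7], included for completeness.

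Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are not needed for it. They show that the refined tail bounds and the polymer concentration theorem of [7] also follow.

## 2. Proof of Theorem 1

**Proof of (i).** Replacing $X_k$ by $-X_k$, it suffices to treat $+S_n$. Put

$$
a=\frac\delta2,\qquad L=Ke^{a},\qquad t=\frac{a}{2L}\min(x,1).
$$

Condition (1) forces $K\ge1$, so $L\ge a$ and $0<t\le1$.

For $y\in\mathbb R$ and $z\ge0$ we have $|ty+t^2z|\le t(|y|+z)$. The exponential series therefore gives

$$
e^{ty+t^2z}\le1+ty+t^2\Big(z+\sum_{m\ge2}\frac{(|y|+z)^m}{m!}\Big)\le1+ty+t^2e^{|y|+z}. \tag{2}
$$

Take $y=aX_k$ and $z=a|X_k|^Q$. Since $|X_k|\le1+|X_k|^Q$, we have $|y|+z\le a+\delta|X_k|^Q$. By (1) and $\mathbb E_{k-1}X_k=0$,

$$
\mathbb E_{k-1}\exp\big(atX_k+at^2|X_k|^Q\big)\le1+Lt^2\le e^{Lt^2}.
$$

Conditioning successively gives

$$
\mathbb E\exp\Big(atS_n+at^2\sum_{k=1}^n|X_k|^Q\Big)\le e^{nLt^2}. \tag{3}
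$$

If $S_n\ge nx$, then $\sum_k|X_k|^Q\ge n|S_n/n|^Q\ge nx^Q$ by convexity. Markov's inequality applied to (3), followed by $ax\ge2Lt$, yields

$$
\mathbb P(S_n\ge nx)\le e^{-n(atx+at^2x^Q-Lt^2)}\le e^{-nt^2(L+ax^Q)}.
$$

Finally, $L\ge a$ and $a^3/(4L^2)=c$, so

$$
t^2(L+ax^Q)\ge c\,\min(x,1)^2(1+x^Q)\ge c\,\varphi_Q(x).\qquad\blacksquare
$$

**Proof of (ii).** By independence, $\mathbb P(\pm X_1>x)^n\le\mathbb P(\pm S_n>nx)$. Hence $\mathbb P(|X_1|^Q>u)\le2e^{-cu}$ for $u\ge x_1^Q$. Splitting the integral below at $x_1^Q$ gives

$$
\mathbb Ee^{\delta|X_1|^Q}=1+\int_0^\infty\delta e^{\delta u}\,\mathbb P(|X_1|^Q>u)\,du\le e^{\delta x_1^Q}+\frac{2\delta}{c-\delta}.\qquad\blacksquare
$$

## 3. The refined tail bounds

Liu and Watbled also prove three refinements of their tail bound [7, Theorems 3.2 and 4.4]. Supermartingale differences are allowed, $K$ may depend on $k$, and for large $x$ the coefficient of $x^Q$ may be any $b<\delta$. All three follow from the same proof if $\delta$ is split unequally between $y$ and $z$. We also get an explicit threshold and a bound on the running maximum.

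For the maximum we use Ville's inequality [10]: a nonnegative supermartingale with $M_0=1$ satisfies $\mathbb P(\max_{k\le n}M_k\ge u)\le1/u$ for all $u>0$.

**Proposition 2.** *Let $Q\ge1$ and $\delta>0$. Suppose that $\mathbb E_{k-1}X_k\le0$ and $\mathbb E_{k-1}e^{\delta|X_k|^Q}\le K_k$ a.s., where the constants $K_k$ satisfy $K_1+\dots+K_n\le nK$. Fix $b\in[0,\delta)$ and put $a=\delta-b$, $L=Ke^a$ and $x_0=2L/a$. Then for all $x>0$,*

$$
\mathbb P\Big(\max_{1\le k\le n}S_k\ge nx\Big)\le\exp\Big\{-n\min(x/x_0,1)^2\,(L+bx^Q)\Big\}.
$$

*In particular, this probability is at most $e^{-na^2x^2/(4L)}$ for $x\le x_0$, and at most $e^{-nbx^Q}$ for $x\ge x_0$.*

**Proof.** Let $t=\min(x/x_0,1)$, so that $ax\ge2Lt$. Inequality (2) holds for every $t\in[0,1]$. Apply it with $y=aX_j$ and $z=b|X_j|^Q$, for which again $|y|+z\le a+\delta|X_j|^Q$. It shows that

$$
M_k=\exp\sum_{j=1}^k\big(atX_j+bt^2|X_j|^Q-t^2e^aK_j\big)
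$$

is a supermartingale with $M_0=1$. If $S_k\ge nx$ for some $k\le n$, then $\sum_{j\le k}|X_j|^Q\ge k(nx/k)^Q\ge nx^Q$. Hence

$$
\ln M_k\ge n(atx+bt^2x^Q-Lt^2)\ge nt^2(L+bx^Q),
$$

and Ville's inequality finishes the proof. $\blacksquare$

## 4. Directed polymers

Let $\eta(j,z)$, for $j\ge1$ and $z\in\mathbb Z^d$, be i.i.d. copies of a real random variable $\eta$. Let $\mathbf E$ denote expectation over a simple random walk $\omega$ on $\mathbb Z^d$ started at $0$. For fixed $\beta>0$ set

$$
Z_n=\mathbf E\exp\Big(\beta\sum_{j=1}^n\eta(j,\omega_j)\Big).
$$

The next result is [7, Theorem 1.4]. The partition function there differs from $Z_n$ by a deterministic factor, which cancels on centring the logarithm.

**Corollary 3.** *Suppose that $\mathbb Ee^{\beta|\eta|}<\infty$ and that $\mathbb Ee^{R|\eta|^Q}<\infty$ for some $Q\ge1$ and $R>0$. There is $c>0$, depending only on $\beta,Q,R$ and the law of $\eta$, such that*

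$$
\mathbb P\big(|\ln Z_n-\mathbb E\ln Z_n|>nx\big)\le2e^{-nc\,\varphi_Q(x)}\qquad(n\ge1,\ x>0).
$$

For $Q>1$, the proof in [7] repeats the two-regime analysis of the Laplace transform. We use the same martingale decomposition, which [7] takes from Comets, Shiga and Yoshida [4], but verify (1) directly.

**Proof.** Put $\psi(u)=|u|+r|u|^Q$, where $r=0$ if $Q=1$ and $r=R/(2\beta^Q)$ if $Q>1$. The hypotheses give $K:=\mathbb Ee^{\psi(\beta\eta)}<\infty$.

The function $\Phi(v)=e^{\psi(\ln v)}$ is convex on $(0,\infty)$. Indeed, $\psi$ is the supremum of its tangent lines at nonzero points, and their slopes $s$ satisfy $|s|\ge1$. So $\Phi$ is a supremum of convex functions $Cv^s$ with $C>0$ and $|s|\ge1$.

Let $\mathcal F_j$ be generated by the rows $\eta(i,\cdot)$ with $i\le j$, and let $\mathcal G_j$ be generated by all rows except the $j$-th. Let $Z_n^{(j)}$ be the partition function with the term $\eta(j,\omega_j)$ omitted. Only finitely many sites are reachable, so $\ln Z_n$ and $\ln Z_n^{(j)}$ are integrable. Put $U_j=\ln(Z_n/Z_n^{(j)})$. Decomposing according to the value of $\omega_j$ gives

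$$
e^{U_j}=\sum_z\alpha_z\,e^{\beta\eta(j,z)},
$$

a finite convex combination with $\mathcal G_j$-measurable weights. Convexity of $\Phi$ gives $e^{\psi(U_j)}\le\sum_z\alpha_ze^{\psi(\beta\eta(j,z))}$. Row $j$ is independent of $\mathcal G_j\supset\mathcal F_{j-1}$, so

$$
\mathbb E_{j-1}e^{\psi(U_j)}\le K.
$$

The martingale differences $X_j=\mathbb E_j\ln Z_n-\mathbb E_{j-1}\ln Z_n$ sum to $\ln Z_n-\mathbb E\ln Z_n$. Since $Z_n^{(j)}$ does not involve row $j$, we have $X_j=\mathbb E_jU_j-\mathbb E_{j-1}U_j$. The function $e^\psi$ is even and convex, so Jensen's inequality gives

$$
\mathbb E_{j-1}e^{\psi(X_j/2)}\le\tfrac12\,\mathbb E_{j-1}\big[e^{\psi(\mathbb E_jU_j)}+e^{\psi(\mathbb E_{j-1}U_j)}\big]\le\mathbb E_{j-1}e^{\psi(U_j)}\le K.
$$

Thus (1) holds, with $\delta=1/2$ if $Q=1$ and $\delta=2^{-Q}r$ if $Q>1$. Apply Theorem 1(i) with both signs. $\blacksquare$
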